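\documentclass[11pt,reqno]{amsart}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}

\title{The Pointwise Ergodic Theorem for Multiplicative Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the range of the pointwise ergodic theorem, above $L^1$, for the multiplicative weights in the strong law of large numbers of Berkes, M\"uller and Weber. Suppose that $w\ge0$ is multiplicative, with bounded $a$-th moment and lower mean $\kappa>0$ on the primes, and with a summability condition at higher prime powers. We prove that the $w$-weighted averages of any $f\in L^r$, $r>1$, converge almost everywhere if $1/r+1/a<1+\kappa$. For all other $r>1$ we give a counterexample. Nothing is assumed about the distribution of $w$ in arithmetic progressions. In particular, the integers generated by any set of primes of positive lower density form a good sequence in every $L^r$, $r>1$.
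\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the averages
\[
 A_Nf=\frac1{W(N)}\sum_{n\le N}w(n)\,f\circ T^n,
 \qquad W(N)=\sum_{n\le N}w(n),
\]
where $w\ge0$ is multiplicative and $T$ is an invertible measure-preserving transformation of a probability space $(X,\mu)$. For $a>1$ and $\kappa>0$, let $\mathcal W(a,\kappa)$ consist of the multiplicative $w\ge0$ such that
\begin{gather}
 \sum_{p\le x}w(p)^a\log p\ll x,\qquad
 \sum_p\sum_{j\ge2}\frac{w(p^j)^a\log p^j}{p^j}<\infty,\label{e:upper}\\
 \liminf_{x\to\infty}\frac1x\sum_{p\le x}w(p)\log p\ge\kappa.\label{e:lower}
\end{gather}
Berkes, M\"uller and Weber \cite[Theorem 3]{BMW} proved that every such weight satisfies the strong law of large numbers. That is, $A_Nf$ converges almost everywhere when the functions $f\circ T^n$ are independent and integrable.

It is natural to ask whether independence can be dropped. Cuny and Weber \cite{CW} cite this strong law as a motivation for their work. Using Bourgain's method \cite{B89}, they proved the ergodic theorem in $L^r$, $r>1$, for the divisor function and for related weights such as $2^{\omega(n)}$. Buczolich \cite{Bu} reached $L^1$ for the additive weights $\omega(n)$ and $\Omega(n)$. The argument for the divisor function rests on asymptotic formulae for its exponential sums, which a general member of $\mathcal W(a,\kappa)$ does not have. To our knowledge the general question was open even for bounded $f$. We answer it for every $r>1$.

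\begin{theorem}\label{t:main}
Let $w\in\mathcal W(a,\kappa)$ and $1<r<\infty$, and suppose that
\begin{equation}\label{e:range}
 \frac1r+\frac1a<1+\kappa.
\end{equation}
For every system $(X,\mu,T)$ and every $f\in L^r(X)$,
\[
 \Big\|\sup_{N\ge1}|A_Nf|\Big\|_r\ll_{w,r}\|f\|_r,
\]
and $A_Nf$ converges almost everywhere. If $T$ is totally ergodic, the limit is $\int f\,d\mu$.
\end{theorem}

The range always includes $r=a/(a-1)$. It includes all $r>1$ if $\kappa\ge1/a$, or if \eqref{e:upper} holds for every $a$. The latter case covers the generalized divisor functions and their positive powers, and the indicator of the sums of two squares. It also gives the following.

\begin{corollary}\label{c:semigroup}
Let $E$ be a set of primes of positive lower relative density, and let $n_1<n_2<\cdots$ be the integers all of whose prime factors lie in $E$. Then $N^{-1}\sum_{k\le N}f(T^{n_k}x)$ converges almost everywhere for every $f\in L^r(X)$, $r>1$.
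\end{corollary}

Averages along $E$ itself may diverge even on a finite system. For example, $E$ may alternate between the classes $1$ and $3$ modulo $4$ over long ranges.

Condition \eqref{e:range} has no counterpart for independent variables, but it is necessary here.

\begin{theorem}\label{t:sharp}
Let $a>1$, $\kappa>0$ and $r\ge1$ satisfy $1/r+1/a\ge1+\kappa$. There are $w\in\mathcal W(a,\kappa)$, an ergodic system, and $0\le f\in L^r$ such that $\sup_NA_Nf=\infty$ almost everywhere.
\end{theorem}

The obstruction comes from prime values of $n$. They carry only about $(\log N)^{-\kappa}$ of the weight. However, they can be placed in different residue classes at about $\log N$ dyadic scales.

We do not treat $r=1$ when $\kappa>1/a$. In particular, we do not decide whether the divisor function is a good weight in $L^1$.

\subsection{Ideas of the proofs}

Two features of the problem block the usual circle method. First, the integers with an atypical factorization have relative weight $(\log N)^{-\delta}$, which cannot be summed over dyadic scales. We group the scales into blocks $J\le\log N<2J$. On one block, the maximal function is controlled by mixtures of dilates of the prime maximal function of Wierdl \cite{W88}. Condition \eqref{e:range} is used only here. By interpolation, a part of the kernel with mass $J^{-\delta}$ then gives a contribution that is summable over blocks.

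Second, the major-arc coefficients are unknown and depend on $N$. On arcs of height $H$ we write $n=mu$, where $m$ contains the prime factors up to a threshold depending only on $H$. The weight of $u$ is majorized by a sum over primes. Cauchy--Schwarz in $u$ then removes it, and leaves a Hilbert-space valued multiplier whose arithmetic coefficients do not depend on $N$. Bourgain's multifrequency inequality applies to this multiplier, and cancellation in $m$ supplies a factor $H^{-\delta}$. This is the main new step. For a single exponential sum, the removal of unknown coefficients by Cauchy--Schwarz is classical \cite{MV}.

Both parts of the high--low decomposition use only upper bounds for the weight. The low part is dominated by means of a probability measure on a finite cyclic group, through an estimate of Shiu's type \cite{Shiu}. Such measures were used for low-frequency estimates by Bourgain \cite{B89} and Wierdl \cite{W88}; see \cite[Section 7]{Mou} for a formulation with general measures. The existence of the limit uses Daboussi's convolution method \cite{Dab} and an $L^2$ argument modelled on Hal\'asz's theorem \cite{Hal}.

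\subsection{Organization of the paper}

Section~\ref{s:prelim} lists the results we quote, and Section~\ref{s:nt} contains the arithmetic lemmas. Section~\ref{s:proof} reduces Theorem~\ref{t:main} to three propositions, which are proved in Sections~\ref{s:block}, \ref{s:hilo} and \ref{s:residue}. Section~\ref{s:sharp} proves Theorem~\ref{t:sharp}.

\section{Notation and preliminaries}\label{s:prelim}

\subsection{General conventions}

The letters $p,\ell$ denote primes, $e(t)=e^{2\pi it}$, and a dyadic number is an integral power of $2$. An integer is $z$-smooth if it has no prime factor above $z$, and $z$-rough if it has none up to $z$. Implied constants and the positive constants $c,C,\delta$ may depend on $w$, on the Lebesgue exponents, and on the integer $d$ below.

Fix $d\ge1$ and put $\cN=\{2^{i/d}:i\ge2d\}$. For real $N\ge4$, let $J=J(N)$ be the dyadic number with $J\le\log N<2J$. Set
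\[
 \cN_J=\{N\in\cN:J(N)=J\},\qquad
 \cN(R)=\{N\in\cN:J(N)\ge R^4\}.
\]
Each block $\cN_J$ has $O(J)$ elements.

A kernel $K\in\ell^1(\Z)$ acts by $Kf(x)=\sum_nK(n)f(x+n)$. Its multiplier is $\sum_nK(n)e(n\xi)$, and its mass is $\|K\|_1$. We write $f(x)=\int_{\mathbb T}\widehat f(\xi)e(x\xi)\,d\xi$. For $\mathcal S\subset\cN$, we denote by $\|K_N\|_{s,\mathcal S}$ the norm on $\ell^s(\Z)$ of $f\mapsto\sup_{N\in\mathcal S}|K_Nf|$.

\subsection{Arithmetic inputs}

For multiplicative $v$, put
\[
 V_v(x)=\prod_{p\le x}\sum_{j\ge0}\frac{v(p^j)}{p^j},\qquad V=V_w .
\]
Since $w\le1+w^a$, the conditions \eqref{e:upper} also hold with exponent $1$. Hence \cite[Theorem III.3.5]{Ten} gives, uniformly for multiplicative $0\le v\le w$ and $x\ge2$,
\begin{equation}\label{e:HR}
 \sum_{n\le x}v(n)\ll\frac x{\log x}V_v(x).
\end{equation}
We also use Vinogradov's bilinear estimate \cite[Lemma 13.8]{IK}. If $|\xi-b/q|\le q^{-2}$, $(b,q)=1$, and $|\alpha|,|\beta|\le1$, then
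\begin{equation}\label{e:typeII}
 \sum_{\substack{mu\le M\\ m,u>R}}\alpha(m)\beta(u)e(mu\xi)
 \ll M\Big(\frac1R+\frac1q+\frac qM\Big)^{1/2}(\log2M)^2 .
\end{equation}
Two standard facts about primes are needed \cite{IK}; in both, $(b,q)=1$. The Siegel--Walfisz theorem says that
\[
 \sum_{\substack{p\le x\\p\equiv b\ (q)}}\log p=\frac x{\varphi(q)}+O_D\big(x(\log x)^{-D}\big)
\]
for every $D$. The Brun--Titchmarsh inequality says that an interval of length $h\ge2q$ contains $O(h/(\varphi(q)\log(h/q)))$ primes $p\equiv b\pmod q$.

\subsection{Maximal inequalities and transference}

For $m\ge1$, let
\[
 \cM_mf(x)=\sup_{P\ge1}\frac1P\sum_{p\le P}(\log p)|f(x+mp)|.
\]
This operator is bounded on $\ell^s(\Z)$ for $1<s\le\infty$ \cite{W88,MTZ}. Its norm does not depend on $m$, as one sees by splitting $\Z$ into classes modulo $m$.

Let $\Xi\subset\mathbb T$ be finite, and let $E_\tau$ be the Fourier projection onto the $\tau$-neighbourhood of $\Xi$. Bourgain's multifrequency inequality \cite[Section 4]{B89} states that
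\begin{equation}\label{e:multi}
 \Big\|\sup_\tau|E_\tau f|\Big\|_2\ll\log^2(2+|\Xi|)\,\|f\|_2,
\end{equation}
where $\tau$ runs over dyadic numbers less than half the separation of $\Xi$. Expansion in an orthonormal basis extends it to functions with values in a separable Hilbert space.

On a system $(X,\mu,T)$ we let $K$ act by $Kf=\sum_nK(n)f\circ T^n$. By Calder\'on's principle \cite{Cal}, a maximal inequality on $\ell^s(\Z)$ holds on $L^s(X)$ with the same constant.

\section{Elementary number-theoretic estimates}\label{s:nt}

Until Section~\ref{s:sharp}, we fix $w$ and $r$ as in Theorem~\ref{t:main}. Choose $0<\gamma<\kappa$ with $1/r+1/a<1+\gamma$. Call $s\in(1,\infty]$ \emph{admissible} if $1/s+1/a<1+\gamma$.

\subsection{Mean values}

By \eqref{e:upper}, the primes with $w(p)>\Theta$ contribute $O(\Theta^{1-a}x)$ to the sum in \eqref{e:lower}. We may therefore fix $\Theta\ge1$ so that $\cP=\{p:w(p)\le\Theta\}$ satisfies
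\begin{equation}\label{e:good}
 \sum_{p\le x,\ p\in\cP}w(p)\log p\ge\gamma x
 \qquad\text{for large }x.
\end{equation}
Let $P(n)$ be the largest $p\in\cP$ with $p\parallel n$, and let $P(n)=1$ if there is none. The function
\[
 w_y(n)=w(n)\one_{P(n)\le y}
\]
is multiplicative. With $\sigma=(a-1)/(8a)$, H\"older's inequality and \eqref{e:upper} give
\begin{equation}\label{e:powers}
 \sum_p\sum_{j\ge2}w(p^j)p^{-j(1-2\sigma)}<\infty.
\end{equation}

\begin{lemma}\label{l:mean}
For $2\le y\le x$ and $z\ge2$,
\begin{gather}
 \Big(\frac{\log x}{\log y}\Big)^\gamma\ll\frac{V(x)}{V(y)}\ll\Big(\frac{\log x}{\log y}\Big)^C,
 \qquad V_{w_y}(x)\ll\Big(\frac{\log y}{\log x}\Big)^\gamma V(x),\label{e:V}\\
 \sum_{m\ z\text{-smooth}}w(m)\,m^{-1+\sigma/\log z}\ll V(z),\label{e:rankin}\\
 \frac{xV(x)}{\log x}\ll W(x)\ll\frac{xV(x)}{\log x}.\label{e:W}
\end{gather}
Moreover, $V_{w^a}(x)\ll(\log x)^C$.
\end{lemma}

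\begin{proof}
Partial summation in \eqref{e:upper} and \eqref{e:good} gives
\[
 \sum_{y<p\le x}\frac{w(p)+w(p)^a}p\le C\log\frac{\log x}{\log y}+C,
 \qquad
 \sum_{\substack{y<p\le x\\p\in\cP}}\frac{w(p)}p\ge\gamma\log\frac{\log x}{\log y}-C.
\]
Take logarithms of the Euler products. The higher prime powers contribute $O(1)$ by \eqref{e:powers}, and $w$ is bounded on $\cP$. This proves \eqref{e:V} and the last assertion.

The logarithm of the ratio of the two sides of \eqref{e:rankin} is at most
\[
 \sum_{p\le z}\frac{w(p)}p\big(p^{\sigma/\log z}-1\big)+O(1)\ll1.
\]

The upper bound in \eqref{e:W} is \eqref{e:HR}. For the lower bound, let $x$ be large and count only $n=mp$ with $m\le x^{1/3}<p$. Then \eqref{e:lower} gives
\[
 W(x)\gg\frac x{\log x}\sum_{m\le x^{1/3}}\frac{w(m)}m.
\]
For a small fixed $\epsilon$, \eqref{e:rankin} shows that the last sum is at least $V(x^\epsilon)/2\gg V(x)$.
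\end{proof}

\subsection{Typical integers and a majorant}

Given $N$, put $y_1=\exp(J^{1/4})$ and $y_2=\exp(J^{1/2})$. Let $w^\sharp(n)=w(n)$ if $n$ has a prime factor in $(y_1,y_2]$ and $P(n)>y_2$. Otherwise let $w^\sharp(n)=0$. Define
\[
 K_N=\frac{w\one_{[1,N]}}{W(N)},\qquad
 K_N^\sharp=\frac{w^\sharp\one_{[1,N]}}{W(N)}.
\]
If $z\le y_1$, $m$ is $z$-smooth and $u$ is $z$-rough, then $w^\sharp(mu)=w(m)w^\sharp(u)$.

\begin{lemma}\label{l:typical}
Let $N$ be large and $2\le z\le y_1$.
\begin{enumerate}
\item[(i)] The kernel $K_N-K_N^\sharp$ has mass $O(J^{-\gamma/4})$.
\item[(ii)] The integers whose $z$-rough part is at most $\sqrt N$ have $K_N$-mass $O(\exp(-cJ^{3/4}))$.
\item[(iii)] If $N^{1/3}\le U\le N$, there are $c_k\ge0$, supported on $z$-rough $k\le2U/y_2$, with
\[
 \sum_kc_k\ll\frac{V(N)}{JV(z)},
\]
such that every function $F\ge0$ satisfies
\[
 \sum_{\substack{U<u\le2U\\u\ z\text{-rough}}}w^\sharp(u)F(u)
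 \le\sum_kc_k\,k\sum_{U/k<p\le2U/k}(\log p)F(kp).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Each of the two excluded classes of integers is described by a multiplicative function. By \eqref{e:HR} and \eqref{e:W}, their masses are $O(V(y_1)/V(y_2))$ and $O(V_{w_{y_2}}(N)/V(N))$. Now (i) follows from \eqref{e:V}.

By \eqref{e:rankin}, the weight of the integers in (ii) is
\[
 \ll V(z)\sum_{\substack{u\le\sqrt N\\u\ z\text{-rough}}}w(u)(N/u)^{1-\sigma/\log z}
 \ll NV(N)\exp(-\sigma J^{3/4}/2).
\]
Division by $W(N)$ proves (ii).

For (iii), suppose that $w^\sharp(u)\ne0$ and write $u=kp$ with $p=P(u)$. Then $w(u)\le\Theta w_{2U/k}(k)$ and $2U/k\le p^2$. We may thus take
\[
 c_k=\frac{2\Theta\,w_{2U/k}(k)}{k\log(2U/k)}
\]
on the stated support. The terms $k\le\sqrt U$ contribute $O(V(N)/(JV(z)))$. By \eqref{e:HR} and \eqref{e:V}, the terms with $k>\sqrt U$ and $2^{i-1}<2U/k\le2^i$ contribute
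\[
 \ll\frac1i\Big(\frac iJ\Big)^\gamma\frac{V(N)}{JV(z)}.
\]
Summing over $i\ll J$ finishes the proof.
\end{proof}

\subsection{Exponential sums}

Define the height of $\xi$ at scale $M$ by
\[
 \mathfrak h_M(\xi)=\min_{b/q}q\,(1+M|\xi-b/q|).
\]

\begin{lemma}\label{l:bilinear}
There are $c_0,C_0>0$ with the following property. If $0\le\alpha,\beta\le w$ vanish on $[1,R]$ and $\mathfrak h_M(\xi)\ge R\ge2$, then
\[
 \sum_{mu\le M}\alpha(m)\beta(u)e(mu\xi)\ll MR^{-c_0}(\log2M)^{C_0}.
\]
\end{lemma}

\begin{proof}
We may assume $M>R^2$. Dirichlet's theorem gives a reduced $b/q$ with $q\le2M/R$ and $|\xi-b/q|\le R/(2qM)$. The height condition forces $q\ge R/2$. By \eqref{e:typeII}, the terms with $\alpha(m),\beta(u)\le R^{1/8}$ contribute $O(MR^{-1/4}\log^22M)$. The other terms contribute at most $2R^{-(a-1)/8}MV_{w^a}(M)V(M)$.
\end{proof}

Fix an integer $B\ge1$ and a number $\epsilon_0>0$ with
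\begin{equation}\label{e:B}
 c_0B\ge C_0+4,\qquad
 \epsilon_0\le\min\Big\{\frac1{4B},\frac{c_0}{4C_0+4}\Big\}.
\end{equation}
For large $H$, put $z=\exp(H^{\epsilon_0})$ and
\[
 S(\alpha,\theta,M)=\frac1M\sum_{\substack{m\le M\\m\ z\text{-smooth}}}w(m)\,e\Big(m\alpha+\frac{m\theta}M\Big).
\]
For dyadic $M_0\ge1$, let $S^*(M_0)$ be the supremum of $|S(b/q,\theta,M)|$ over $M\in[M_0,2M_0]$, reduced fractions $b/q$, and real $\theta$ with
\begin{equation}\label{e:support}
 q\le H,\qquad|\theta|\le2H,\qquad\max(q,|\theta|)\ge H/2.
\end{equation}
The trivial bound is $S^0(M_0)=2S(0,0,2M_0)$. Exchanging the order of summation gives $\sum_{M_0}S^0(M_0)\le4V(z)$.

\begin{lemma}\label{l:smooth}
We have $\sum_{M_0}S^*(M_0)\ll H^{-\delta}V(z)$.
\end{lemma}

\begin{proof}
The trivial bound shows that $M_0<H^4$ contributes $O(V(2H^4))$. By \eqref{e:rankin}, $M_0>\exp(H^{2\epsilon_0})$ contributes $O(H^{\epsilon_0}\exp(-\sigma H^{\epsilon_0})V(z))$. Both are acceptable, the first by \eqref{e:V}.

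In the remaining range, $\mathfrak h_M(b/q+\theta/M)\ge H/2$. Indeed, $q(1+|\theta|)\ge H/2$, and any other fraction of denominator at most $H/2$ is at distance at least $2H^{-2}$ from $b/q$. Put $z_1=\exp(H^{\epsilon_0/2})$. Consider the $m$ having prime factors in both $(H,z_1]$ and $(z_1,z]$. Splitting them into $z_1$-smooth and $z_1$-rough parts gives a sum covered by Lemma~\ref{l:bilinear}. There are $O(H^{2\epsilon_0})$ values of $M_0$, so these $m$ contribute
\[
 \ll H^{2\epsilon_0-c_0+2C_0\epsilon_0}\le H^{-c_0/2}.
\]
By \eqref{e:HR}, the other $m$ contribute
\[
 \ll V(z)\Big(\frac{V(H)}{V(z_1)}+\frac{V(z_1)}{V(z)}\Big)\sum_{M_0}\frac1{\log M_0}.
\]
The last sum is $O(\log H)$, and \eqref{e:V} applies.
\end{proof}

\section{Proof of the ergodic theorem}\label{s:proof}

Fix a smooth even function $0\le\eta\le1$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Let $R_0$ be a sufficiently large dyadic number. For dyadic $R\ge R_0$ and $N\in\cN(R)$, put $Q=\operatorname{lcm}(1,\dots,R)\le3^R$. Let $\Pi_{N,R}$ be the operator with multiplier
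\[
 \sum_{b\in\Z}\eta\Big(\frac NR\Big(\xi-\frac bQ\Big)\Big).
\]
By Poisson summation,
\begin{equation}\label{e:Pi}
 \Pi_{N,R}f(x)=\sum_{h\in\Z}\frac{QR}N\,\widehat\eta\Big(\frac{QRh}N\Big)f(x+Qh).
\end{equation}
The coefficients have sum $1$ and mass $O(1)$.

\begin{proposition}[Block estimate]\label{p:block}
If $s$ is admissible, then $\|K_N\|_{s,\cN_J}\ll1$ uniformly in $J$.
\end{proposition}

\begin{proposition}[High--low estimates]\label{p:hilo}
For dyadic $R\ge R_0$ and $1<s\le\infty$,
\begin{align}
 \|K_N^\sharp\Pi_{N,R}\|_{s,\cN(R)}&\ll1,\label{e:low}\\
 \|K_N^\sharp(I-\Pi_{N,R})\|_{2,\cN(R)}&\ll R^{-\delta}.\label{e:high}
\end{align}
\end{proposition}

\begin{proposition}[Limiting distribution]\label{p:limit}
For $0<\lambda\le1$ we have $W(\lambda N)/W(N)\to\lambda$ as $N\to\infty$. For all $b$ and $Q$, the limit
\[
 \pi_Q(b)=\lim_{N\to\infty}\sum_{n\equiv b\ (Q)}K_N(n)
\]
exists.
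\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We first show that
\begin{equation}\label{e:approx}
 \|K_N-K_N^\sharp\Pi_{N,R}\|_{r,\cN(R)}\ll R^{-\delta}.
\end{equation}
Since $0\le K_N^\sharp\le K_N$, Proposition~\ref{p:block} applies to both $K_N^\sharp$ and $K_N-K_N^\sharp$. Interpolate it, at an admissible $s<r$, with the $\ell^\infty$ bound from Lemma~\ref{l:typical}(i). This gives $\|K_N-K_N^\sharp\|_{r,\cN_J}\ll J^{-\delta}$, which we sum over $J\ge R^4$.

Let $R(N)$ be the largest dyadic number with $R(N)^4\le J(N)$. Then
\[
 I-\Pi_{N,R}=\sum_{R\le R'<R(N)}(\Pi_{N,2R'}-\Pi_{N,R'})+(I-\Pi_{N,R(N)}).
\]
For each dyadic $R'\ge R$, consider the two families
\[
 K_N^\sharp(\Pi_{N,2R'}-\Pi_{N,R'})\quad(N\in\cN(2R')),\qquad
 K_N^\sharp(I-\Pi_{N,R'})\quad(R(N)=R').
\]
Their maximal norms on $\ell^2$ are $O(R'^{-\delta})$ by \eqref{e:high}. On $\ell^s$, with $s$ admissible, they are $O(1)$. This follows from \eqref{e:low} and Proposition~\ref{p:block}, as the second family involves only four blocks. Interpolate with $s=\infty$ if $r\ge2$, and with an admissible $s<r$ otherwise. Summing over $R'$ proves \eqref{e:approx}.

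Take $R=R_0$ and use \eqref{e:low}. Only finitely many scales are omitted, so $\|K_N\|_{r,\cN}\ll1$. Positivity and $W(2N)\ll W(N)$ extend this to all $N$. Transference gives the maximal inequality in the theorem.

It now suffices to prove convergence for bounded $f$. Fix $R$, and let $f_Q$ be the conditional expectation of $f$ on the $T^Q$-invariant sets. By Birkhoff's theorem, for almost every $x$ and each $b$, the partial sums of $(f-f_Q)(T^{b+Qh}x)$ from $0$ to $h$ are $o(|h|)$ as $h\to\pm\infty$. Summation by parts in \eqref{e:Pi} gives
\[
 \max_{1\le n\le N}\big|\Pi_{N,R}f(T^nx)-f_Q(T^nx)\big|\longrightarrow0.
\]
By Lemma~\ref{l:typical}(i) and Proposition~\ref{p:limit}, it follows that
\[
 K_N^\sharp\Pi_{N,R}f\longrightarrow\sum_{b=1}^Q\pi_Q(b)\,f_Q\circ T^b
 \qquad\text{almost everywhere}.
\]
The transferred form of \eqref{e:approx} shows that $\limsup_{N,N'\in\cN}|A_Nf-A_{N'}f|$ has $L^r$ norm $O(R^{-\delta})$. Letting $R\to\infty$ proves convergence along $\cN$. If $T$ is totally ergodic, every $f_Q$ equals $\int f\,d\mu$, and so does the limit.

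Finally, if $N\le N'\le2^{1/d}N$, then Proposition~\ref{p:limit} gives
\[
 |A_{N'}f-A_Nf|\le2\|f\|_\infty\Big(1-\frac{W(N)}{W(N')}\Big)
 \le2\|f\|_\infty\big(1-2^{-1/d}+o(1)\big).
\]
Since $d$ is arbitrary, the full sequence converges.
\end{proof}

Corollary~\ref{c:semigroup} follows because the indicator of $\{n_k\}$ lies in $\mathcal W(a,\kappa)$ for every $a$, where $\kappa$ is the lower relative density of $E$.

\section{Proof of the block estimate}\label{s:block}

Let $f\ge0$. We may assume $s<\infty$. Put $N_1=e^{2J}$ and $V_1=V(N_1)$, so that $JW(N)\gg NV_1$ on $\cN_J$. For $\sqrt N<n\le N$, expanding $\log n$ gives
\begin{equation}\label{e:logid}
 K_N(n)\ll\frac{w(n)}{NV_1}\sum_{\ell^j\parallel n}\log\ell^j .
\end{equation}
Kernels of mass $O(1/J)$ are acceptable, because the block has $O(J)$ elements. This covers $n\le\sqrt N$. It also covers the terms with $j\ge2$, by \eqref{e:powers} and the bound
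\[
 W(N/\ell^j)\ll\frac{NV_1}{\ell^j\log(2N/\ell^j)}\ll\frac{NV_1\log\ell^j}{J\ell^j}.
\]
The terms with $j=1$ and $\ell\in\cP$ contribute
\[
 \ll V_1^{-1}\sum_{m\le N_1}\frac{w(m)}m\,\cM_mf,
\]
which has norm $O(\|f\|_s)$.

Split the remaining terms by two dyadic parameters $\Lambda,t\ge1$. The first is defined by $\Theta\Lambda<w(\ell)\le2\Theta\Lambda$. The second is the least dyadic $t\ge1$ with $P(n)\le e^t$, so $t\le2J$. Let $K_N^{t,\Lambda}$ be the corresponding part of the right side of \eqref{e:logid}. Put $\rho=(t/J)^\gamma$ and
\[
 \beta(n)=\sum_{\substack{m\ell=n\\\Theta\Lambda<w(\ell)\le2\Theta\Lambda}}w_{e^t}(m)\,w(\ell)\log\ell.
\]
Then $K_N^{t,\Lambda}\le\beta\one_{[1,N]}/(NV_1)$. By \eqref{e:upper} and \eqref{e:V},
\begin{equation}\label{e:beta}
 \sum_{n\le x}\beta(n)\ll\Lambda^{1-a}\rho V_1x\qquad(x\le N_1).
\end{equation}
We estimate $K_N^{t,\Lambda}$ in two ways.

\emph{Averaging over $\ell$.} We have
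\[
 K_N^{t,\Lambda}f\ll\frac\Lambda{V_1}\sum_{m\le N_1}\frac{w_{e^t}(m)}m\,\cM_mf.
\]
So the maximal norm is $O(\Lambda\rho)$ on $\ell^{s_0}$ for every $s_0\in(1,s)$. On $\ell^\infty$ it is $O(\Lambda^{1-a}\rho)$ by \eqref{e:beta}. Interpolation gives
\begin{equation}\label{e:first}
 \|K_N^{t,\Lambda}\|_{s,\cN_J}\ll_{s_0}\Lambda^{1-a+as_0/s}\rho.
\end{equation}

\emph{Averaging over $P(n)$.} Suppose that $t\ge2$, and write $n=kp$ with $p=P(n)\in(e^{t/2},e^t]$. Since $p\in\cP$, we have $p\ne\ell$ and $w(p)\le\Theta$. Hence
\[
 K_N^{t,\Lambda}f\ll\frac1{tV_1}\sum_{k\le N}\beta(k)\min\Big\{\frac1k,\frac{e^t}N\Big\}\cM_kf.
\]
Restrict $N$ to a range $[N_0,e^tN_0]$. We may replace $e^t/N$ by $e^t/N_0$, and extend the sum to $k\le\min(N_1,e^tN_0)$. The coefficients no longer depend on $N$. By \eqref{e:beta}, their sum, including the prefactor, is $O(\Lambda^{1-a}\rho)$. The block is covered by $O(J/t)$ such ranges, so
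\begin{equation}\label{e:second}
 \|K_N^{t,\Lambda}\|_{s,\cN_J}\ll(J/t)^{1/s}\Lambda^{1-a}\rho.
\end{equation}
For $t=1$ this follows directly from \eqref{e:beta}, applied to each $N$.

Let $\vartheta=(1-1/a)/(1-1/a+\gamma)$. Admissibility gives $\vartheta/s<1-1/a$ and $(1-\vartheta)/s<\gamma$. The geometric mean of \eqref{e:first} and \eqref{e:second}, with weights $\vartheta$ and $1-\vartheta$, is
\[
 \Lambda^{1-a+a\vartheta s_0/s}\,(J/t)^{(1-\vartheta)/s-\gamma}.
\]
Both exponents are negative if $s_0$ is close to $1$. Summing over $\Lambda$ and $t$ proves Proposition~\ref{p:block}. \qed

\section{The high--low estimates}\label{s:hilo}

This section proves Proposition~\ref{p:hilo}.

\subsection{The low estimate}

Write $n=mu$ with $m$ $R$-smooth and $u$ $R$-rough. Let $K_N'$ be the part of $K_N^\sharp$ with $u>\sqrt N$. By Lemma~\ref{l:typical}(ii), the masses of $K_N^\sharp-K_N'$ have a bounded sum over $\cN(R)$. It is therefore enough to treat $K_N'$.

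Define a probability measure on $\Z/Q\Z$, independent of $N$, by
\[
 \nu(b)=\frac1{V(R)\varphi(Q)}\sum_{m\ R\text{-smooth}}\frac{w(m)}m\,
 \#\{v\in(\Z/Q\Z)^\times:mv=b\}.
\]
We claim that every interval $I$ of length $N/R$ satisfies
\begin{equation}\label{e:shiu}
 \sum_{n\in I,\ n\equiv b\ (Q)}K_N'(n)\ll\frac{\nu(b)}R.
\end{equation}
Fix $m$ and a unit class $v$ for $u$. Cover $(\sqrt N,N/m]$ by ranges $(U,2U]$ with $U=N/(2^im)$, and let $I_U$ be the part of this range with $mu\in I$.

Apply Lemma~\ref{l:typical}(iii) with $z=R$. For each $k$, the prime $p$ lies in one reduced class modulo $Q$, and in an interval of length $(|I_U|+U/R)/k$. Since $U/k\ge y_2/2\ge(RQ)^2$, the Brun--Titchmarsh inequality gives
\[
 \sum_{\substack{u\in I_U,\ u\equiv v\ (Q)\\u\ R\text{-rough}}}w^\sharp(u)
 \ll\frac{V(N)}{JV(R)}\cdot\frac{|I_U|+U/R}{\varphi(Q)}.
\]
The sum of $|I_U|+U/R$ over $U$ is $O(N/(mR))$. Multiply by $w(m)/W(N)$ and sum over the pairs with $mv=b$. This proves \eqref{e:shiu}.

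Partition $(0,N]$ into $R$ intervals of length $N/R$. By \eqref{e:Pi}, \eqref{e:shiu} and the rapid decay of $\widehat\eta$, the kernel of $K_N'\Pi_{N,R}$ at $n$ is
\[
 \ll\frac QN\,\nu(n)\Big(1+\frac{|n|}N\Big)^{-2}.
\]
Hence
\[
 |K_N'\Pi_{N,R}f(x)|\ll\sum_{b=1}^Q\nu(b)\,\cM^{(Q)}f(x+b),
\]
where $\cM^{(Q)}$ is the Hardy--Littlewood maximal operator along $Q\Z$. This proves \eqref{e:low}.

\subsection{The decomposition of the high part}

For dyadic $H$, put
\[
 \Psi_{N,H}(\xi)=\sum_{q\le H}\ \sum_{\substack{b\in\Z\\(b,q)=1}}\eta\Big(\frac NH\Big(\xi-\frac bq\Big)\Big).
\]
We use the same symbol for an operator and its multiplier. Consider the fractions whose denominator is at most $J^B$ or divides $Q$. As $R_0$ is large, the intervals of radius $2J^B/N$ around them are disjoint. In particular, $\Psi_{N,R/2}(1-\Pi_{N,R})=0$, and so
\begin{equation}\label{e:arcs}
 1-\Pi_{N,R}=(1-\Psi_{N,J^B})(1-\Pi_{N,R})+\sum_{R\le H\le J^B}\Delta_{N,H},
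\end{equation}
where $\Delta_{N,H}=(\Psi_{N,H}-\Psi_{N,H/2})(1-\Pi_{N,R})$.

Where the first term is nonzero, $\mathfrak h_N(\xi)\ge J^B$. Splitting $n$ into its $y_2$-smooth and $y_2$-rough parts expresses $w^\sharp$ as a Dirichlet convolution of two functions that lie between $0$ and $w$ and vanish on $[1,y_1]$. By Lemma~\ref{l:bilinear} and \eqref{e:B}, the multiplier of $K_N^\sharp$ is $O(J^{-3})$ at these $\xi$. Summing over $\cN(R)$, the first term contributes $O(R^{-8})$ to \eqref{e:high}.

It remains to prove, for each dyadic $H\ge R$, that
\begin{equation}\label{e:piece}
 \|K_N^\sharp\Delta_{N,H}\|_{2,\mathcal S}\ll H^{-\delta},
 \qquad\mathcal S=\{N\in\cN(R):J^B\ge H\}.
\end{equation}
Let $\Xi\subset\mathbb T$ be the set of fractions $\alpha$ with reduced denominator $q\le H$, so $|\Xi|\le H^2$. Near $\alpha\in\Xi$ we have $\Delta_{N,H}(\alpha+\beta)=\psi_\alpha(N\beta)$, where
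\[
 \psi_\alpha(\theta)=\big(\eta(\theta/H)-\one_{q\le H/2}\,\eta(2\theta/H)\big)\big(1-\one_{q\mid Q}\,\eta(\theta/R)\big).
\]
This function is independent of $N$, bounded by $1$, and constant on $[-1,1]$. It vanishes unless \eqref{e:support} holds.

\subsection{Removing the large prime factors}

Let $z=\exp(H^{\epsilon_0})$ and $L=\operatorname{lcm}(1,\dots,H)$. For $N\in\mathcal S$ we have $H<z\le y_1$. For dyadic $M_0\ge1$, let $\mathcal H(M_0)$ be the $L^2$ space on
\[
 (\Z/L\Z)^\times\times[M_0,2M_0]
\]
for the product of the uniform probability measure and $2M_0M^{-2}\,dM$. Define
\begin{align*}
 \mathbf m_\alpha(\theta)(v,M)&=\psi_\alpha(\theta)\,S(v\alpha,\theta,M),\\
 \mathbf G_N(x)&=\sum_{\alpha\in\Xi}\int_{\mathbb R}\mathbf m_\alpha(N\beta)\,\widehat f(\alpha+\beta)\,e(x(\alpha+\beta))\,d\beta.
\end{align*}

\begin{lemma}\label{l:vector}
For $N\in\mathcal S$,
\[
 |K_N^\sharp\Delta_{N,H}f(x)|\ll\frac1{V(z)}\sum_{M_0}\|\mathbf G_N(x)\|_{\mathcal H(M_0)}+\mathcal E_N(x),
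\]
where $\|\mathcal E_N\|_2\ll J^{-3}H^{-1}\|f\|_2$.
\end{lemma}

\begin{proof}
Write $n=mu$ with $m$ $z$-smooth and $u$ $z$-rough. Summing first over $m$ gives the identity
\begin{equation}\label{e:identity}
 K_N^\sharp\Delta_{N,H}f(x)=\frac1{W(N)}\sum_{\substack{u\le N\\u\ z\text{-rough}}}w^\sharp(u)\,\frac Nu\,\mathbf G_N(x)\Big(u,\frac Nu\Big).
\end{equation}
By Lemma~\ref{l:typical}(ii), the terms with $u\le\sqrt N$ may be put in $\mathcal E_N$. The others lie in ranges $U<u\le2U$ with $U=N/(2M_0)$ and $M_0<\sqrt N$. On each range, take absolute values and apply Lemma~\ref{l:typical}(iii). We claim that, for each $k$ that occurs and every $D>0$,
\begin{equation}\label{e:SW}
 k\sum_{U/k<p\le2U/k}(\log p)\Big|\mathbf G_N(x)\Big(kp,\frac N{kp}\Big)\Big|^2
 =U\|\mathbf G_N(x)\|_{\mathcal H(M_0)}^2+O_D\big(UJ^{-D}g^*(x)^2\big).
\end{equation}
Here $g^*$ is independent of $k$ and $M_0$, and $\|g^*\|_2\ll H^3\|f\|_2$.

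To see this, put
\begin{align*}
 g_\alpha(x,t)&=\int\psi_\alpha(N\beta)\,\widehat f(\alpha+\beta)\,e(x(\alpha+\beta)+tN\beta)\,d\beta,\\
 g^*(x)&=\sum_{\alpha\in\Xi}\Big(|g_\alpha(x,0)|+\int_0^1|\partial_tg_\alpha(x,t)|\,dt\Big).
\end{align*}
Plancherel's theorem gives the bound for $\|g^*\|_2$. We have
\[
 \mathbf G_N(x)(v,M)=\sum_{\alpha\in\Xi}\frac1M\sum_{\substack{m\le M\\m\ z\text{-smooth}}}w(m)\,e(mv\alpha)\,g_\alpha(x,m/M).
\]
For fixed $v$, the term indexed by $\alpha$ has supremum and total variation $O(V(z)g^*(x))$ on $[M_0,2M_0]$. It depends on $v$ only modulo the denominator of $\alpha$.

Expanding the square in \eqref{e:SW} thus gives at most $H^4$ terms. Each depends on $v$ through a modulus that divides $L$ and is at most $H^2$. Apply the Siegel--Walfisz theorem and partial summation in each reduced class. Since $k$ is a unit modulo $L$, the main terms add up to $U\|\mathbf G_N(x)\|^2_{\mathcal H(M_0)}$. The error is as claimed, because $\log(U/k)\gg J^{1/2}$ while $H$ and $V(z)$ are $O(J^C)$.

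By Cauchy--Schwarz and \eqref{e:SW}, the range $U<u\le2U$ contributes to \eqref{e:identity} at most a constant times
\[
 \frac{M_0}{W(N)}\cdot\frac{V(N)}{JV(z)}\cdot U\big(\|\mathbf G_N(x)\|_{\mathcal H(M_0)}+J^{-D/2}g^*(x)\big).
\]
The factor in front of the bracket is $O(1/V(z))$ by \eqref{e:W}. There are $O(J)$ ranges, so a large $D$ gives the lemma.
\end{proof}

\subsection{The high estimate}

Fix $M_0$ and take norms in $\mathcal H(M_0)$. Multiplication by a unit preserves the denominator of $\alpha$. Therefore
\[
 \|\mathbf m_\alpha(\theta)\|\le S^*(M_0)\one_{|\theta|\le2H},
 \qquad
 \|\mathbf m_\alpha(\theta)-\mathbf m_\alpha(0)\|\ll|\theta|\,S^0(M_0)\quad(|\theta|\le1).
\]
For all $N\in\mathcal S$, the frequencies in $\mathbf G_N$ lie in the disjoint arcs $|\xi-\alpha|\le1/(4H^2)$. Let $\tau_N$ be the dyadic number in $(1/(2HN),1/(HN)]$. For fixed $\beta$, only $O(\log H)$ scales satisfy $\tau_N<|\beta|\le2H/N$. Hence
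\[
 \sum_{N\in\mathcal S}\big\|\mathbf m_\alpha(N\beta)-\mathbf m_\alpha(0)\one_{|\beta|\le\tau_N}\big\|^2
 \ll S^*(M_0)^2\log H+\frac{S^0(M_0)^2}{H^2}.
\]
Define a vector-valued function $\mathbf F$ by $\widehat{\mathbf F}=\mathbf m_\alpha(0)\widehat f$ on the arc around $\alpha$, and $\widehat{\mathbf F}=0$ elsewhere. Then $\|\mathbf F\|_2\le S^*(M_0)\|f\|_2$. The last display and Plancherel's theorem control the square function of $\mathbf G_N-E_{\tau_N}\mathbf F$. Inequality \eqref{e:multi} controls the supremum of $E_{\tau_N}\mathbf F$. Together they give
\[
 \Big\|\sup_{N\in\mathcal S}\|\mathbf G_N\|_{\mathcal H(M_0)}\Big\|_2
 \ll\Big(S^*(M_0)\log^2H+\frac{S^0(M_0)}H\Big)\|f\|_2.
\]
Sum over $M_0$ and use Lemmas~\ref{l:smooth} and \ref{l:vector}. The errors $\mathcal E_N$ contribute $O(H^{-1}\|f\|_2)$ in total. This proves \eqref{e:piece}, and summing over $H\ge R$ proves \eqref{e:high}. \qed

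\section{Distribution in residue classes}\label{s:residue}

We prove Proposition~\ref{p:limit}. Let $\chi$ be a Dirichlet character modulo $Q$. Call it \emph{persistent} if
\[
 \sum_{\chi(p)\ne1}\frac{w(p)}p<\infty.
\]
For $1\le y\le z$, define a complex measure on $\mathbb R$ by
\[
 \rho^\chi_{y,z}=\frac{V(y)}{V(z)}\sum_{\substack{m\ z\text{-smooth}\\m\ y\text{-rough}}}\frac{w(m)\chi(m)}m\,\delta_{\log m}.
\]
It has total variation at most $1$, and $\rho^\chi_{y,z}=\rho^\chi_{y,y'}*\rho^\chi_{y',z}$ for $y\le y'\le z$. We omit $\chi$ when it is identically $1$.

\begin{lemma}\label{l:smoothing}
Fix $y\ge1$ and $h\in L^1(\mathbb R)$. If $\chi$ is not persistent, or if $\int h=0$, then $\|h*\rho^\chi_{y,z}\|_1\to0$ as $z\to\infty$.
\end{lemma}

\begin{proof}
Consider the series
\[
 \sum_p\frac{w(p)}p\big(1-\operatorname{Re}\chi(p)p^{-i\tau}\big).
\]
At $\tau=0$ it diverges unless $\chi$ is persistent. It also diverges for every $\tau\ne0$. Indeed, by the prime number theorem, the primes with $|p^{i\tau\varphi(Q)}-1|\le\epsilon$ have upper relative density $O_{\tau,Q}(\epsilon)$. By H\"older's inequality and \eqref{e:upper}, the other primes satisfy \eqref{e:lower} with $\kappa/2$ when $\epsilon$ is small. On those primes, $\operatorname{Re}\chi(p)p^{-i\tau}$ is bounded away from $1$.

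Wherever the series diverges, the Euler product $\widehat{\rho^\chi_{y,z}}(\tau)=\int e^{-i\tau t}\,d\rho^\chi_{y,z}(t)$ decreases to $0$ in modulus. By Dini's theorem, this is uniform on compact sets of such $\tau$. By density in $L^1$, or in its mean-zero subspace, we may assume that $\widehat h$ is smooth and supported in one such set.

Fix $0<\epsilon<1$ and write $\rho^\chi_{z^\epsilon,z}=\pi_0\delta_0+\rho'$, where $\pi_0=V(z^\epsilon)/V(z)\ll\epsilon^\gamma$. The measure $\rho'$ involves only $m>z^\epsilon$. By \eqref{e:HR}, $|\rho'|$ gives each unit interval mass $O_\epsilon(1/\log z)$. Thus
\[
 \|h*\rho'\|_2^2\le\|h*\rho'\|_\infty\|h*\rho'\|_1\ll_{h,\epsilon}\frac1{\log z}.
\]
By Plancherel's theorem, $h*\rho^\chi_{y,z^\epsilon}*\rho'$ has squared $L^2$ norm $o(1/\log z)$. Its $L^1$ norm on $|t|\le2\epsilon^{-1}\log z$ is therefore $o(1)$. Outside that interval, its $L^1$ norm is $O_{h,y}(e^{-\sigma/\epsilon})+o(1)$ by \eqref{e:rankin}. Letting $\epsilon\to0$ finishes the proof.
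\end{proof}

The limit $c(\chi)=\lim_{z\to\infty}V_{w\chi}(z)/V(z)$ exists. The product converges absolutely if $\chi$ is persistent, and tends to $0$ otherwise.

\begin{lemma}\label{l:character}
For $0<\lambda\le1$,
\[
 \frac1{W(N)}\sum_{n\le\lambda N}w(n)\chi(n)\longrightarrow\lambda\,c(\chi).
\]
\end{lemma}

\begin{proof}
With $m$ running over $z$-smooth integers, put
\[
 F_z(M)=\sum_{m\le\lambda M}w(m)\chi(m)-\lambda c(\chi)\sum_{m\le M}w(m),
 \qquad
 I_z=\frac1{V(z)}\int_1^\infty|F_z(M)|\frac{dM}{M^2}.
\]

\emph{Step 1: $I_z\to0$ as $z\to\infty$.} Let $h(t)=e^{-t}\one_{t\ge0}$ and $h_\lambda(t)=h(t+\log\lambda)$. Then
\[
 I_z=\lambda\,\|h_\lambda*\rho^\chi_{1,z}-c(\chi)\,h*\rho_{1,z}\|_1.
\]
If $\chi$ is not persistent, Lemma~\ref{l:smoothing} applies directly. Otherwise
\[
 \epsilon_y=\sum_{p>y,\ \chi(p)\ne1}\ \sum_{j\ge1}\frac{w(p^j)}{p^j}\longrightarrow0
 \qquad(y\to\infty),
\]
and $\rho^\chi_{y,z}-\rho_{y,z}$ has total variation at most $2\epsilon_y$. Put $c_y=V_{w\chi}(y)/V(y)$. The function $h'=h_\lambda*\rho^\chi_{1,y}-c_y\,h*\rho_{1,y}$ has integral zero, and
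\[
 I_z\le\|h'*\rho_{y,z}\|_1+2\epsilon_y+|c_y-c(\chi)|.
\]
Apply Lemma~\ref{l:smoothing} and then let $y\to\infty$.

\emph{Step 2: for fixed $z$,}
\begin{equation}\label{e:dab}
 \limsup_{N\to\infty}\frac1{W(N)}\sum_{u\ z\text{-rough}}w(u)\,|F_z(N/u)|\ll I_z.
\end{equation}
We have $|F_z(M)|\le2\sum_{m\le M}w(m)$. By Lemma~\ref{l:typical}(i) and (ii), we may replace $w(u)$ by $w^\sharp(u)$ and discard $u\le\sqrt N$. For each dyadic $M_0$, apply Lemma~\ref{l:typical}(iii) to $M_0\le N/u<2M_0$. Since $F_z$ is a fixed step function there, the prime number theorem bounds the upper limit of this part by a constant times
\[
 \frac1{V(z)}\int_{M_0}^{2M_0}|F_z(M)|\frac{dM}{M^2}.
\]
Uniformly in $N$, this part is also $O(M_0^{-1}\sum_{m\le2M_0}w(m))$. That bound is summable over $M_0$, since $m$ is $z$-smooth. This proves \eqref{e:dab}, with a constant independent of $z$.

\emph{Step 3: conclusion.} Let $D_N=\sum_{n\le\lambda N}w(n)\chi(n)-\lambda c(\chi)W(N)$. If $\chi$ is not persistent, then $|D_N|$ is at most the sum over $u$ in \eqref{e:dab}, and we are done.

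If $\chi$ is persistent, we must add twice the weight of those $n\le N$ having a factor $p^j\parallel n$ with $p>z$ and $\chi(p)\ne1$. Fix $0<\epsilon<1/2$. By \eqref{e:W}, the factors $p^j\le N^{1-\epsilon}$ account for weight $O(\epsilon^{-1}\epsilon_zW(N))$. For the others, use $\sum_{p^j\le x}w(p^j)\log p^j\ll x$. They account for weight
\[
 \ll\frac{NV(N^\epsilon)}{\log N}\ll\epsilon^\gamma W(N).
\]
Let $N\to\infty$, then $z\to\infty$, and then $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:limit}]
The first assertion is Lemma~\ref{l:character} with $\chi=1$. For the second, write $n=mu$, where $(u,Q)=1$ and every prime factor of $m$ divides $Q$. Fix $m$ and a reduced class for $u$. The $K_N$-mass of the corresponding integers converges, by orthogonality of characters and Lemma~\ref{l:character} with $\lambda=1/m$.

Let $\chi_0$ be the principal character modulo $Q$. These limits have sum $c(\chi_0)\sum_mw(m)/m=1$. The joint distribution of $m$ and $u\bmod Q$ therefore converges in total variation. Hence so does the distribution of $n\bmod Q$.
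\end{proof}

\section{Divergence outside the range}\label{s:sharp}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
For each large $j$, choose a prime $q_j\in(2^{j-1},2^j)$. For $2^j<i\le2^{j+1}$ with $q_j\nmid i$, let
\[
 E_i=\{p\in(2^{i-1},2^i]:p\equiv i\pmod{q_j}\}.
\]
By the Siegel--Walfisz theorem, $\sum_{p\in E_i}\log p$ is comparable to $2^{i-j}$. Let $w$ vanish at $2$ and at all higher prime powers. For $p\ge3$, set
\[
 w(p)=\max\Big\{0,\kappa-\frac1{\log\log p}\Big\}+
 \begin{cases}2^{j/a},&p\in E_i\text{ for some }2^j<i\le2^{j+1},\\0,&\text{otherwise}.\end{cases}
\]
Each $E_i$ contributes $O(2^i)$ to $\sum w(p)^a\log p$. The first term in $w(p)$ gives \eqref{e:lower}. Thus $w\in\mathcal W(a,\kappa)$.

The second term adds only $O(\sum_j2^{j/a-j})=O(1)$ to $\sum w(p)/p$. Mertens' theorem therefore gives $V(x)\ll(\log x)^\kappa/\log\log x$. By \eqref{e:HR}, $W(2^i)\ll2^{i-j+j\kappa}/j$, and so
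\begin{equation}\label{e:heavy}
 \frac1{W(2^i)}\sum_{p\in E_i}w(p)\gg j\,2^{j(1/a-1-\kappa)}\ge j\,2^{-j/r}.
\end{equation}

Let $X=\prod_j\Z/q_j\Z$ with Haar measure, and let $T$ add $1$ to each coordinate. This system is ergodic because the $q_j$ are distinct primes. Put $f_j(x)=2^{j/r}\one_{x_j=0}$, so that $\|f_j\|_r\le2$. If $x_j\ne0$, choose $2^j<i\le2^{j+1}$ with $i\equiv-x_j\pmod{q_j}$. Then \eqref{e:heavy} gives $A_{2^i}f_j(x)\gg j$.

Let $f=\sum_kk^{-2}f_{k^3}$, the sum being over large $k$. Then $f\in L^r(X)$. Almost every $x$ has $x_{k^3}\ne0$ for all large $k$, and then $\sup_NA_Nf(x)\gg k$ for each such $k$.
\end{proof}

\end{document}
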